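\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{set}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bA{\mathbb A}\def\bF{\mathbb F}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}
\def\cO{\mathcal O}\def\cM{\mathcal M}
\def\fT{\mathfrak T}\def\fm{\mathfrak m}\def\fq{\mathfrak q}
\def\Spec{{\sf Spec}}\def\Pic{{\sf Pic}}\def\Gal{{\sf Gal}}\def\CH{{\sf CH}}\def\ord{{\sf ord}}
\def\lra{\longrightarrow}
\def\zpn{\bZ/p^n}
\def\vp{\varpi}

\begin{document}
\title[Gersten's conjecture for semistable families]{Gersten's conjecture with $\boldsymbol p$-primary coefficients for semistable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field, containing $\sqrt{-1}$ if $p=2$. We study Gersten's conjecture with $\zpn$-coefficients on the Zariski local rings of strictly semistable families over $O_K$ without triple points. We treat algebraic $K$-theory in all degrees, and $p$-adic \'etale Tate twists in degrees up to the twist. In both cases the conjecture holds for all such families if and only if $K(\mu_{p^\infty})/K$ is totally ramified. We also show that over every $p$-adic field the conjecture for $p$-adic \'etale Tate twists fails on some semistable family, even modulo $p$ and in the Nisnevich topology.
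\end{abstract}
\maketitle

\section{\bf Introduction}

Fix a prime number $p$ and a finite extension $K$ of $\bQ_p$, with integer ring $O_K$, prime element $\pi$ and residue field $k$. By a \emph{semistable family} we mean a regular scheme $X$, flat and of finite type over $O_K$, whose closed fiber $Y$ is a reduced divisor having normal crossings \'etale locally. On such a scheme Sato \cite{S} constructed the $p$-adic \'etale Tate twists $\fT_n(r)$, which extend the sheaves $\mu_{p^n}^{\otimes r}$ of the generic fiber. Let $R$ be a local ring of $X$ and let $F$ be its fraction field. Filtering by codimension of support gives two complexes
\begin{align}
\label{GT} 0\to H^i(R,\fT_n(r))&\to H^i(F,\mu_{p^n}^{\otimes r})\to\bigoplus_{y\in\Spec(R)^1}H^{i+1}_y(R,\fT_n(r))\to\dotsb,\\
\label{GK} 0\to K_m(R,\zpn)&\to K_m(F,\zpn)\to\bigoplus_{y\in\Spec(R)^1}K_{m-1}(\kappa(y),\zpn)\to\dotsb.
\end{align}
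Gersten's conjecture for these theories asserts that they are exact (cf.\ \cite{Lu} Conjecture 1.1).

The models for this assertion are the theorems of Quillen \cite{Q} and Bloch--Ogus \cite{BO} over a field. For $X$ smooth over $O_K$, the exactness of \eqref{GK} is due to Gillet, Gillet--Levine and Geisser--Levine (\cite{Gi}, \cite{GiL}, \cite{GeL}), and L\"uders \cite{Lu} proved the Nisnevich version of the conjecture for \eqref{GT}. For semistable $X$, Sakagaito \cite{Sk} studied a relative version modulo $p$ on henselian local rings, and related the problem to the motivic cohomology of $R[p^{-1}]$. In the opposite direction, Feld \cite{F} recently found a two-dimensional regular local ring for which \eqref{GK} is not exact, and counterexamples with integral coefficients followed \cite{O}. The closed fiber of Feld's ring is a cusp, so his example does not decide the semistable case.

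Our first result concerns the mildest degenerations. We say that $X$ is \emph{strictly semistable without triple points} if each point of $Y$ has a Zariski neighborhood which is smooth over $O_K$ or over $O_K[u,u']/(uu'-\pi)$. There is no restriction on $\dim(X)$, and all strictly semistable curves are included. For these families the answer depends on the arithmetic of $K$.

\begin{thm}[{\bf\S\S\ref{sect6}--\ref{sect7}}]\label{thm1}
Suppose that $\sqrt{-1}\in K$ if $p=2$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The extension $K(\mu_{p^\infty})/K$ is totally ramified.
\item[(b)] The complex \eqref{GT} is exact for all $n\ge1$, all $0\le i\le r$ and all local rings of all strictly semistable families over $O_K$ without triple points.
\item[(c)] The complex \eqref{GK} is exact for all $n\ge1$, all $m\ge0$ and the same rings.
\end{enumerate}
If {\rm(a)} fails, then there are integers $n\ge1$, $r\ge3$ and a local ring $R$ of a strictly semistable curve over $O_K$ such that neither of the maps
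\[ H^2(R,\fT_n(r))\lra H^2(F,\mu_{p^n}^{\otimes r}),\qquad K_{2r-2}(R,\zpn)\lra K_{2r-2}(F,\zpn)\]
is injective.
\end{thm}

Condition (a) holds, for instance, when $p$ is odd and $K$ is unramified over $\bQ_p$. It fails for $K=\bQ_3(\sqrt3)$. Our second result shows that for general semistable families no condition on $K$ rescues the conjecture, and neither does henselization.

\begin{thm}[{\bf\S\ref{sect8}}]\label{thm2}
For every $p$ and $K$ there exist a semistable family $X$ of dimension $p$ over $O_K$ and a closed point $x\in Y$ with the following property. For $(n,i,r)=(1,p,2p-1)$, the complex \eqref{GT} is exact neither for $\cO_{X,x}$ nor for its henselization.
\end{thm}

The proof of Theorem \ref{thm1} has three steps. An argument in the manner of Gillet--Levine \cite{GiL} moves the problem to the generic points of the double locus. Galois descent in the manner of Kahn (\cite{Kh1}, \cite{Kh2}) then turns it into a question on Milnor $K$-theory over the cyclotomic extensions $E/K$. Finally, a local ring at a double point becomes a Euclidean domain when $p$ is inverted, however ramified $E$ is. Under (a) this finishes the proof. If (a) fails, a double point can split over $E$ while its two branches stay irreducible, and a Picard group appears. The idea that the Picard group of a cyclotomic covering obstructs injectivity is Feld's \cite{F}. In his example that group is caused by a single singular point.

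We do not settle whether (a) implies (b) and (c) for strictly semistable families with triple points. We also do not treat \eqref{GT} for $i>r$.

\medskip
The sections are arranged in the following way. In \S\ref{sect2} we reduce exactness to a statement on the generic fiber. The three steps above occupy \S\ref{sect3}, \S\ref{sect4} and \S\ref{sect5}. We assemble them in \S\ref{sect6}, and construct the counterexamples in \S\ref{sect7} and \S\ref{sect8}.

\section*{\bf Notation}

We write $W^a$ for the set of points of codimension $a$ of a scheme $W$, and $\kappa(y)$ for the residue field of a point $y$. Cohomology of rings and schemes is \'etale, except that $H_\cM$ is motivic cohomology. For a $K$-scheme or a $K$-algebra $W$ and an extension $E/K$, we put $W_E:=W\otimes_KE$. For a semistable family $X$ and $x\in X$, we put
\[ U_x:=\Spec(\cO_{X,x}[p^{-1}]). \]
The norm residue theorem \cite{V} is used throughout. It gives $K^M_b(P)/p^n\simeq H^b(P,\mu_{p^n}^{\otimes b})$ for fields $P\supset K$, and $H^i_\cM(W,\zpn(j))\simeq H^i(W,\mu_{p^n}^{\otimes j})$ for $i\le j$ when $W$ is a localization of a smooth $K$-scheme.

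\section{\bf Reduction to the generic fiber}\label{sect2}

Let $M=M_*$ be a cycle module over $K$ in the sense of Rost \cite{R}, and let $W$ be a localization of a smooth $K$-scheme. We denote by $C(W,M)_b$ the complex
\[ \bigoplus_{y\in W^0}M_b(\kappa(y))\lra\bigoplus_{y\in W^1}M_{b-1}(\kappa(y))\lra\dotsb \]
and by $A^a(W,M)_b$ its $a$-th cohomology group. We omit $b$ when summing over all $b$. Three kinds of cycle modules will occur (cf.\ \cite{R} \S\S1--2, \cite{D}). They are Milnor $K$-theory $K^M$ with its quotient $K^M/p^n$, and
\[ H_\Lambda:\ P\mapsto\bigoplus_b H^b(P,\Lambda\otimes\mu_{p^n}^{\otimes b}),\qquad K^{(n)}:\ P\mapsto\bigoplus_bK_b(P,\zpn), \]
where $\Lambda$ is a finite Galois module over $K$ killed by $p^n$. For $K^M$, $K^M/p^n$ and $K^{(n)}$, the same complexes are defined on $\Spec(\cO_{X,x})$ and on its subschemes (\cite{Ka} \S1, \cite{Q} \S7.5), and we use the same notation for them. Thus \eqref{GK} without its first term is $C(\Spec(R),K^{(n)})_m$. Signs of differentials will play no role.

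We need two known facts.

\begin{enumerate}
\item[(F1)] Let $X$ be a semistable family and $y\in X^a$. If $y\notin Y$, then $H^{i+a}_y(X,\fT_n(r))\simeq H^{i-a}(\kappa(y),\mu_{p^n}^{\otimes r-a})$. If $y\in Y$, then $H^{i+a}_y(X,\fT_n(r))$ is zero for $i<r$, and is $K^M_{r-a}(\kappa(y))/p^n$ for $i=r$. These isomorphisms carry the boundary maps of localization sequences to Kato's residue maps, up to sign (\cite{S} Theorems 4.4.7 and 6.1.1, \cite{JSS} Theorem 1.1.1).
\item[(F2)] On fields of characteristic $p$, the natural map $K^M/p^n\to K^{(n)}$ is bijective \cite{GeL}. If $S$ is a local ring of a smooth $k$-scheme, then $A^a(\Spec(S),K^M/p^n)=0$ for $a>0$, and $A^0(\Spec(S),K^M/p^n)_b\simeq W_n\Omega^b_{S,\log}$ is generated by symbols of units of $S$ (\cite{GS}, \cite{Mo}).
\end{enumerate}
By (F1), the complex \eqref{GT} without its first term is
\begin{equation}\label{eq-row}
C(U_x,H_{\zpn(r-i)})_i\quad(i<r),\qquad C(\Spec(R),K^M/p^n)_r\quad(i=r),
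\end{equation}
where $R=\cO_{X,x}$. Comparing coniveau spectral sequences, we also get $H^i(R,\fT_n(r))\simeq H^i(U_x,\mu_{p^n}^{\otimes r})$ for $i<r$.

\begin{prop}\label{prop2}
Let $X$ be strictly semistable without triple points, and let $R=\cO_{X,x}$.
\begin{enumerate}
\item[(1)] If $A^a(U_x,H_{\zpn(j)})=0$ for all $a>0$ and $j\ge0$, then \eqref{GT} is exact for all $i\le r$.
\item[(2)] If $A^a(U_x,K^{(n)})=0$ for all $a>0$, then \eqref{GK} is exact for all $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=K^M/p^n$ in case (1) and $M=K^{(n)}$ in case (2). Call a scheme $W$ \emph{acyclic} if $A^a(W,M)=0$ for $a>0$. In both cases $U_x$ is acyclic. We first show that $\Spec(R)$ is acyclic.

We may suppose $x\in Y$. Write $\pi=uu'$, where $u$ defines a component of $Y$ at $x$, and $u'$ defines the other component or is $1$. Put
\[ Y_1:=\Spec(R/u),\qquad Y_2^\circ:=\Spec((R/u')[u^{-1}]). \]
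By (F2), $Y_1$ is acyclic and $A^0(Y_1,M)$ is generated by symbols of units of $R$. Apply (F2) to $R/u'$ and $R/(u,u')$ and use the localization sequence. We find that $Y_2^\circ$ is acyclic and that $A^0(Y_2^\circ,M)$ is generated by symbols of units of $R[u^{-1}]$.

Now $Y_2^\circ$ is closed in $\Spec(R[u^{-1}])$ with complement $U_x$. For units $g_1,\dots,g_b$ of $R[u^{-1}]$, the class $\{u',g_1,\dots,g_b\}$ lies in $A^0(U_x,M)$ and has residue $\pm\{g_1,\dots,g_b\}$ along $Y_2^\circ$. So the connecting map $A^0(U_x,M)\to A^0(Y_2^\circ,M)$ is onto, and $\Spec(R[u^{-1}])$ is acyclic. The same argument for $Y_1\subset\Spec(R)$, with the symbols $\{u,g_1,\dots,g_b\}$ ($g_l\in R^\times$), shows that $\Spec(R)$ is acyclic.

In case (2), all rows of the coniveau spectral sequence are now exact in positive degrees, which proves the assertion. In case (1), \eqref{eq-row} shows that $E_2^{a,i}=0$ for $a>0$ and $i\le r$. Hence $H^i(R,\fT_n(r))\simeq E_2^{0,i}$ for $i\le r$.
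\end{proof}

\section{\bf Reduction to the double locus}\label{sect3}

The next result holds for any cycle module. Its proof adapts Quillen's method, in the forms given by Gillet--Levine \cite{GiL} and Rost (\cite{R} \S6).

\begin{prop}\label{prop3}
Let $X$ be strictly semistable without triple points, and let $M$ be a cycle module over $K$. Assume that $A^1(U_\eta,M)=0$ for each generic point $\eta$ of the singular locus of $Y$. Then $A^a(U_x,M)=0$ for all $x\in X$ and $a>0$.
\end{prop}

\begin{proof}
For $x\notin Y$ this is \cite{R} Theorem 6.1. Let $x\in Y$, and let $\alpha$ be a cocycle of degree $a>0$ on $U_x$. After shrinking $X$ around $x$, it is a cocycle on the generic fiber $X_K$. We may replace $x$ by a closed point of $\overline{\{x\}}$, so assume that $x$ is closed.

Put $T:=\Spec(O_K)$ if $Y$ is smooth at $x$, and $T:=\Spec(O_K[u,u']/(uu'-\pi))$ otherwise. Shrinking $X$, we have a smooth morphism $X\to T$ whose fiber $S$ through $x$ is irreducible. This fiber is $Y$ in the first case and the singular locus of $Y$ in the second. Let $\eta$ be its generic point.

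\smallskip
\emph{Step 1.} The scheme $U_\eta$ has dimension $0$ in the first case and $1$ in the second. Thus $A^a(U_\eta,M)=0$, and $\alpha|_{U_\eta}=d\beta$ for some chain $\beta$. Regard $\beta$ as a chain on $X_K$ and replace $\alpha$ by $\alpha-d\beta$. Then the closure $Z\subset X$ of the support of $\alpha$ does not contain $\eta$. There is nothing left to prove unless $x\in Z$. In that case $s:=\dim(S)\ge1$ and $\dim(Z\cap S)\le s-1$.

By prime avoidance, $\cO_{S,x}$ contains a part $z_1,\dots,z_{s-1}$ of a regular system of parameters such that $x$ is isolated in $Z\cap S\cap\{z_1=\dots=z_{s-1}=0\}$. Lift these elements to $\cO_{X,x}$. Since $\kappa(x)/k$ is separable, they define a morphism
\[ X\lra T':=T\times\bA^{s-1} \]
which is smooth of relative dimension one at $x$, and whose restriction to $Z$ is quasi-finite at $x$. We shrink $X$ so that it is affine and both properties hold everywhere. By Zariski's main theorem, $Z$ is open in a finite $T'$-scheme $\overline Z$.

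\smallskip
\emph{Step 2.} For an affine neighborhood $X'\subset X$ of $x$, put $W:=\overline Z\times_{T'}X'$. The projection $g:W\to\overline Z$ is smooth of relative dimension one, and the projection $q:W\to X'$ is finite. Let $\Delta\simeq Z\cap X'$ be the diagonal. It is closed in $W$ because $q|_\Delta$ is a closed immersion. It is a Cartier divisor because it is a section of $g$ over the open subset $Z\cap X'$ of $\overline Z$. It does not meet $W_\infty:=g^{-1}(\overline Z-Z)$.

The scheme $\overline Z\times_{T'}\Spec(\cO_{X,x})$ is semi-local. On it every line bundle is trivial, and units lift from closed subschemes. So for $X'$ small enough, the ideal of $\Delta$ has a generator $f$ with $f=1$ on $W_\infty$.

\smallskip
\emph{Step 3.} We pass to generic fibers and use the operations of \cite{R} \S3. Regard $\alpha$ as a chain on $\overline Z_K$. Its differential $\gamma$ is supported on $(\overline Z-Z)_K$. Let $\tilde g$ be the restriction of $g$ to $W-\Delta$, and regard $\beta':=\{f\}\cdot\tilde g^*\alpha$ as a chain on $W_K$. By loc.\ cit.\ Proposition 4.6, the part of $d\beta'$ outside $\Delta$ is $-\{f\}\cdot\tilde g^*\gamma$. This is zero, as $f=1$ on $W_\infty$. By loc.\ cit.\ Lemma 4.5, the part of $d\beta'$ on $\Delta$ is $\alpha|_{X'_K}$. Therefore $d(q_*\beta')=\alpha|_{X'_K}$, and $\alpha$ is a boundary on $U_x$.
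\end{proof}

\section{\bf Cyclotomic descent}\label{sect4}

In \S\S\ref{sect4}--\ref{sect7} we assume that $\sqrt{-1}\in K$ if $p=2$.

\begin{set}\label{set4}
Let $\Lambda=\zpn(j)$. Let $E/K$ be the smallest extension over which $\Lambda$ is constant. Put $G:=\Gal(E/K)\subset(\zpn)^\times$. By our assumption $G$ is cyclic, and we fix a generator $\sigma$.
\end{set}

The following lemma is essentially due to Kahn \cite{Kh1}. We give a proof of the form that we need.

\begin{lem}\label{lem4-1}
Let $c$ be an integer such that $\sigma$ acts on $\Lambda$ as $c$. Put $\Lambda':=\zpn[G]$, and map it onto $\Lambda$ by sending $1$ to a generator $\lambda$. Then the sequence of cycle modules
\[ H_{\Lambda'}\overset{\sigma-c}\lra H_{\Lambda'}\lra H_\Lambda\lra0 \]
is exact.
\end{lem}

\begin{proof}
The statement depends only on $c$ modulo $p^n$. Put $N:=|G|$. We first arrange that $c^N-1$ has $p$-adic valuation exactly $n$. If $p\nmid N$, this holds for $c$ or for $c+p^n$. If $p\mid N$, then $c^{N/p}$ has order $p$ in $(\zpn)^\times$, and $c\equiv1\bmod4$ when $p=2$. Hence $c^{N/p}-1$ has valuation $n-1$, which is at least $1$, and at least $2$ when $p=2$. So $c^N-1$ has valuation $n$.

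We thus have an exact sequence of Galois modules
\[ 0\lra\bZ_p[G]\overset{\sigma-c}\lra\bZ_p[G]\lra\Lambda\lra0. \]
Let $P\supset K$ be a field and $b\ge0$. Using continuous cohomology \cite{T}, put
\[ L^i:=H^i(P,\bZ_p[G](b))=H^i(P_E,\bZ_p(b)). \]
Symbols lift to $L^b$, so $L^b\to H^b(P_E,\mu_p^{\otimes b})$ is onto. Therefore $L^{b+1}$ is torsion-free. The long exact sequences now give $H^b(P,\Lambda(b))=L^b/(\sigma-c)$ and $H^b(P,\Lambda'(b))=L^b/p^n$. Since $p^n$ kills the former group, the lemma follows.
\end{proof}

By Shapiro's lemma, $H_{\Lambda'}(P)=K^M_*(P_E)/p^n$. Under this identification, multiplication by $\sigma$ becomes the natural action of a generator $\tau$ of $G$. The map to $H_\Lambda(P)$ becomes the cup product with $\lambda\in H^0(E,\Lambda)$ followed by corestriction.

\begin{cor}\label{cor4}
Let $W$ be a localization of a smooth $K$-scheme with $\dim(W)=1$. Then
\[ A^1(W,H_\Lambda)_b\simeq A^1(W_E,K^M)_b/(p^n,\ \tau-c). \]
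In particular $A^1(W,H_\Lambda)_1\simeq\Pic(W_E)/(p^n,\ \tau-c)$.
\end{cor}

\begin{proof}
The functor $A^1(W,-)$ is a cokernel, so it is right exact.
\end{proof}

To pass to $K$-theory we use the motivic spectral sequence
\begin{equation}\label{eq-ss}
E_2^{i-j,-j}=H^i_\cM(W,\zpn(j))\Longrightarrow K_{2j-i}(W,\zpn)
\end{equation}
for localizations $W$ of smooth $K$-schemes. It induces finite filtrations, and each differential raises $i$ by at least $3$. It comes from the slice tower of $K$-theory in the motivic stable homotopy category \cite{Le}. Consequently it is compatible with pull-backs, with multiplication by units, and with transfers along finite \'etale maps.

\begin{lem}[cf.\ \cite{Kh2}]\label{lem4-2}
For a finitely generated field $P$ over $K$, the spectral sequence \eqref{eq-ss} for $\Spec(P)$ degenerates at $E_2$.
\end{lem}

\begin{proof}
The group $H^i_\cM(P,\zpn(j))$ vanishes unless $0\le i\le j$. In that range, apply Lemma \ref{lem4-1} to $\Lambda=\zpn(j-i)$. The group is generated by transfers from $P_E$ of classes $\lambda\cup\{g_1,\dots,g_i\}$, with $\lambda\in H^0_\cM(E,\zpn(j-i))$. The class $\lambda$ is a permanent cycle, since the $p$-adic field $E$ has cohomological dimension $2$. So all these generators are permanent cycles.
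\end{proof}

Finally, let $W$ be as in Corollary \ref{cor4} and connected, with function field $F$. The localization sequence gives
\begin{equation}\label{eq-ker}
\ker\big(H^i_\cM(W,\zpn(j))\to H^i_\cM(F,\zpn(j))\big)\simeq
\begin{cases}A^1(W,H_{\zpn(j-i+1)})_{i-1}&(i\le j+1),\\0&(i>j+1).\end{cases}
\end{equation}
In the same way, the kernel of $K_m(W,\zpn)\to K_m(F,\zpn)$ is $A^1(W,K^{(n)})_{m+1}$.

\section{\bf A Euclidean algorithm at a double point}\label{sect5}

\begin{set}\label{set5}
Let $(B,\fm)$ be a noetherian normal local domain of dimension two, with fraction field $L$. Let $\vp,u,u'\in\fm$ be non-zero elements such that $uu'$ is a unit times $\vp^e$ for some $e\ge1$. Put $\fq_1:=(\vp,u)$ and $\fq_2:=(\vp,u')$. Assume that $B/\fq_1$ and $B/\fq_2$ are discrete valuation rings, with prime elements $u'$ and $u$ respectively. Put $D:=B[\vp^{-1}]$.
\end{set}

The example to keep in mind is the following. Let $X$ and $\eta$ be as in Proposition \ref{prop3}, and let $E/K$ be a finite extension with prime element $\vp$ and ramification index $e$. Then every localization $B$ of $\cO_{X,\eta}\otimes_{O_K}O_E$ at a maximal ideal satisfies Setting \ref{set5}. Indeed $B/\vp$ is a localization of an \'etale algebra over $\cO_{X,\eta}/uu'$. Moreover $B$ is normal, being flat over $O_E$ with regular generic fiber and reduced closed fiber.

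In Setting \ref{set5}, the height one primes containing $\vp$ are $\fq_1$ and $\fq_2$. Let $v_1,v_2$ be the corresponding valuations of $L$. Then
\[ (v_1,v_2)(\vp)=(1,1),\qquad(v_1,v_2)(u)=(e,0),\qquad(v_1,v_2)(u')=(0,e), \]
and $B=\{g\in D\mid v_1(g)\ge0,\ v_2(g)\ge0\}$. For $g\in L^\times$, let $\ell_i(g)$ be the residue class of $g/\vp^{v_i(g)}$ in the fraction field of $B/\fq_i$, and let $o_i(g)\in\bZ$ be the valuation of $\ell_i(g)$. We define a homomorphism
\[ \deg:=o_1+o_2:L^\times\lra\bZ. \]
We have $o_1(u)=-1$ and $o_2(u)=1$, so $\deg(\vp)=\deg(u)=0$.

\begin{lem}\label{lem5-1}
Every non-zero $g\in D$ satisfies $\deg(g)\ge0$. The inequality is strict if $v_1(g)\not\equiv v_2(g)\bmod e$. In particular, a unit $g$ of $D$ has degree $0$ and satisfies $v_1(g)\equiv v_2(g)\bmod e$.
\end{lem}

\begin{proof}
Multiplying by powers of $\vp$ and $u$, we may assume $v_2(g)=0$ and $0\le v_1(g)<e$. Then $g\in B$. If $v_1(g)=0$, both $o_i(g)$ are non-negative. Suppose $v_1(g)>0$. Then $g\in\fm$, so $o_2(g)\ge1$. The element $g':=gu'/\vp^{v_1(g)}$ has $v_1(g')=0$ and $v_2(g')>0$, so it also lies in $\fm$. Hence $o_1(g)+1=o_1(g')\ge1$, and $\deg(g)\ge1$.
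\end{proof}

\begin{prop}\label{prop5}
Let $f,g\in D$ with $f\ne0$ and $g\notin fD$. Then the coset $g+fD$ contains an element of degree less than $\deg(f)$. Thus $D$ is a Euclidean domain.
\end{prop}

\begin{proof}
We begin with the following claim.
\begin{enumerate}
\item[$(*)$] \emph{If $h\in L^\times$ and $\deg(h)\ge0$, there is $q\in D$ with $v_i(h-q)\ge v_i(h)$ for $i=1,2$, and with strict inequality for at least one $i$.}
\end{enumerate}
The claim is unaffected by multiplying $h$ by powers of $\vp$ and $u$. So assume $v_2(h)=0$ and $-e<v_1(h)\le0$. If $o_2(h)\ge0$, let $q\in B$ be a lift of $\ell_2(h)$. Then $v_2(h-q)>0$ and $v_1(q)\ge0\ge v_1(h)$. If $o_2(h)<0$, then $o_1(h)\ge1$, so $\ell_1(h)$ has a lift $u'b$ with $b\in B$. Put $q:=\vp^{v_1(h)}u'b$. Then $v_1(h-q)>v_1(h)$ and $v_2(q)\ge v_1(h)+e>0$. This proves $(*)$.

Now suppose that all elements of $g+fD$ have degree at least $\deg(f)$. Multiplying by a power of $\vp$, we may assume $g\in B$. Put $g_0:=g$, and define $g_{l+1}:=g_l-qf$, where $q$ is obtained from $(*)$ for $h=g_l/f$. The sequences $v_1(g_l)$ and $v_2(g_l)$ are non-negative and non-decreasing, and their sum tends to infinity. Since
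\[ g_l\in u^{\lfloor v_1(g_l)/e\rfloor}\,u'^{\lfloor v_2(g_l)/e\rfloor}B, \]
the sequence $g_l$ tends to $0$ in the $\fm$-adic topology. All the differences $g-g_l$ lie in the ideal $fD\cap B$, which is closed by Krull's intersection theorem. So $g\in fD$, a contradiction.
\end{proof}

The degree induction of Milnor and Bass--Tate (\cite{Mi}, \cite{BT}) now applies.

\begin{cor}\label{cor5}
For every $b\ge1$, the residue map $K^M_b(L)\to\bigoplus_yK^M_{b-1}(\kappa(y))$ is surjective, where $y$ runs through the closed points of $\Spec(D)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop5}, each $y$ is defined by one element $f_y$. We show by induction on $\deg(f_y)$ that the summand at $y$ lies in the image. Any symbol in $K^M_{b-1}(\kappa(y))$ is represented by non-zero elements $g_1,\dots,g_{b-1}\in D$ of degree less than $\deg(f_y)$. Up to sign, it is the residue of $\{f_y,g_1,\dots,g_{b-1}\}$ at $y$. The other non-zero residues of this element occur at points $y'$ such that $f_{y'}$ divides some $g_l$. For those points $\deg(f_{y'})<\deg(f_y)$ by Lemma \ref{lem5-1}, and the induction hypothesis applies.
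\end{proof}

\section{\bf The totally ramified case}\label{sect6}

We prove the implications (a)$\Rightarrow$(b) and (a)$\Rightarrow$(c) of Theorem \ref{thm1}. Let $X$ be strictly semistable without triple points, and let $\eta$ be a generic point of the singular locus of $Y$. By Propositions \ref{prop2} and \ref{prop3}, it suffices to show
\begin{align}
\label{eq6-1}A^1(U_\eta,H_{\zpn(j)})&=0\quad\text{for all }j,\\
\label{eq6-2}A^1(U_\eta,K^{(n)})&=0.
\end{align}

Let $E\subset K(\mu_{p^\infty})$ be the field attached to $\zpn(j)$ in Setting \ref{set4}. By (a) it is totally ramified over $K$, so the ring $B:=\cO_{X,\eta}\otimes_{O_K}O_E$ is local. This is the only use of (a). Thus $B$ satisfies Setting \ref{set5} and $(U_\eta)_E=\Spec(D)$. Corollary \ref{cor5} says that $A^1((U_\eta)_E,K^M)=0$, and Corollary \ref{cor4} gives \eqref{eq6-1}.

Let $F$ be the function field of $U_\eta$. By \eqref{eq6-1} and \eqref{eq-ker}, the $E_2$-page of \eqref{eq-ss} for $U_\eta$ injects into that for $F$. The latter spectral sequence degenerates by Lemma \ref{lem4-2}, hence so does the former. Therefore $K_m(U_\eta,\zpn)\to K_m(F,\zpn)$ is injective on the graded pieces of finite filtrations, and so is injective. This is \eqref{eq6-2}. \qed

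\begin{rem}
Under {\rm(a)}, the complexes \eqref{GT} with $i=r$ and \eqref{GK} with $m=r$ sheafify to flasque resolutions. For $X$ as above we obtain Bloch's formula
\[ \CH^r(X)/p^n\simeq H^r_{\sf Zar}(X,\mathcal H^r(\fT_n(r)))\simeq H^r_{\sf Zar}(X,\mathcal K_r(\zpn)). \]
\end{rem}

\section{\bf A double point that splits}\label{sect7}

In this section we assume that (a) fails, and prove the last assertion of Theorem \ref{thm1}. This will complete the proof of that theorem.

\begin{lem}\label{lem7-1}
There exist $n\ge1$ and $j\ge2$ such that, in Setting {\rm\ref{set4}}, the inertia subgroup $G_0\subset G$ is a non-trivial $p$-group and $G_0\ne G$.
\end{lem}

\begin{proof}
View $\Gamma:=\Gal(K(\mu_{p^\infty})/K)$ as a subgroup of $\bZ_p^\times$. Its inertia subgroup $I$ is open, and $I\ne\Gamma$ by assumption. We have $I\simeq\mu_d\times\bZ_p$ with $d\mid p-1$. Choose $j\ge2$ with $j\equiv d\bmod p(p-1)$. The kernel of the $j$-th power map on $\Gamma$ is then $\mu_d$. So the groups $G$ for varying $n$ have inverse limit $\Gamma/\mu_d$. The inertia subgroup of this limit is $I/\mu_d\simeq\bZ_p$, which is a proper subgroup. Any sufficiently large $n$ will do.
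\end{proof}

Fix such $n$ and $j$, and let $\Lambda,E,G,\tau,c$ be as in \S\ref{sect4}. Let $\vp$ be a prime element of $E$ and $k_E$ its residue field. Put $e:=|G_0|$ and $f:=[k_E:k]$, so that $p\mid e$ and $f>1$. Choose a monic polynomial $h\in O_K[w]$ of degree $f$ with irreducible reduction $\bar h$, and consider
\[ O_K[u,w]/(uu'-\pi),\qquad u':=u-h(w). \]
Its closed fiber is the union of two copies of $\Spec(k[w])$. They meet at the single point $x=(u,u')$, whose residue field is isomorphic to $k_E$. As $\bar h$ is separable, a neighborhood $X$ of $x$ is \'etale over $O_K[u,u']/(uu'-\pi)$. So $X$ is a strictly semistable curve. Put $R:=\cO_{X,x}$ and $U:=U_x$.

\begin{prop}\label{prop7}
We have $A^1(U,H_\Lambda)_1\ne0$.
\end{prop}

\begin{proof}
The ring $R\otimes_{O_K}O_E$ is normal and has $f$ maximal ideals, which $G/G_0$ permutes simply transitively. Let $B_1,\dots,B_f$ be the localizations at these ideals, and put $U_l:=\Spec(B_l[\vp^{-1}])\subset U_E$. The two components of the closed fiber remain irreducible over $k_E$, and each passes through all $f$ closed points. Hence $R\otimes_{O_K}O_E$ is a domain, and the valuations $v_1,v_2$ of \S\ref{sect5} are \emph{the same for all the rings $B_l$}. They are also invariant under $G$.

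Let $Z$ be a divisor on $U_E$. By Proposition \ref{prop5}, $Z|_{U_l}$ is the divisor of a function $g_l$. Put
\[ \rho(Z):=\big(v_1(g_l)-v_2(g_l)\big)_{1\le l\le f}\in(\bZ/e)^f. \]
This is well defined by Lemma \ref{lem5-1}. The homomorphism $\rho$ is $G$-equivariant, and it sends principal divisors into the diagonal.

We show that $\rho$ is onto. Since $e\ge2$, the element $\vp-\pi/\vp$ lies in the maximal ideal of $O_E$. By Hensel's lemma, the equation $h(w)=\vp-\pi/\vp$ has $f$ simple roots in $O_E$, one over each root of $\bar h$. So the divisor of $u-\vp$ on $U_E$ is a sum $y_1+\dots+y_f$ of rational points, where $y_l$ lies on $U_l$ and on no other $U_{l'}$. We have $v_1(u-\vp)=1$ and $v_2(u-\vp)=0$. Thus $\rho(y_l)$ is the $l$-th basis vector.

Reducing modulo $p$ and modulo the diagonal, we get a $G$-equivariant surjection
\[ \Pic(U_E)\lra\bF_p[\tau]/(1+\tau+\dots+\tau^{f-1}). \]
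By Corollary \ref{cor4}, $A^1(U,H_\Lambda)_1$ therefore surjects onto $\bF_p/(1+c+\dots+c^{f-1})$. It remains to see that this sum is divisible by $p$. Since $\sigma^f$ lies in the $p$-group $G_0$, we have $c^f\equiv1\bmod p$. This settles the case $c\not\equiv1\bmod p$. If $c\equiv1\bmod p$, then $G$ is a $p$-group. The sum is then congruent to $f$, which is a non-trivial power of $p$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Put $r:=j+1\ge3$. By Proposition \ref{prop7} and \eqref{eq-ker}, there is a non-zero class
\[ \xi\in H^2_\cM(U,\zpn(r))\simeq H^2(U,\mu_{p^n}^{\otimes r})\simeq H^2(R,\fT_n(r)) \]
which vanishes over $F$. This is the assertion for Tate twists.

For $K$-theory, note that $U$ and $\Spec(F)$ are limits of affine curves over $K$, so they have cohomological dimension at most $3$. Their motivic cohomology with $\zpn$-coefficients therefore vanishes in degrees $i\ge4$. For $U$, this uses that the groups in \eqref{eq-ker} embed into $H^i(U,\mu_{p^n}^{\otimes j})$ by the \'etale localization sequence. The motivic cohomology also vanishes in negative degrees. So for $W=U$ and $W=\Spec(F)$, the spectral sequence \eqref{eq-ss} gives a functorial injection
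\[ H^2_\cM(W,\zpn(r))\hookrightarrow K_{2r-2}(W,\zpn). \]
Thus $\xi$ yields a non-zero element of $K_{2r-2}(U,\zpn)$ vanishing over $F$. In other words, $A^1(U,K^{(n)})_{2r-1}\ne0$.

By (F2) for $R/u$, we have $A^1(\Spec(R/\pi),K^{(n)})=0$. Hence $A^1(\Spec(R),K^{(n)})_{2r-1}$ surjects onto $A^1(U,K^{(n)})_{2r-1}$, and is non-zero. As $\dim(R)=2$, this term survives in the coniveau spectral sequence. It is thus a quotient of the kernel of $K_{2r-2}(R,\zpn)\to K_{2r-2}(F,\zpn)$.
\end{proof}

\begin{rem}
The argument for $K$-theory also works with $j=1$, whenever the groups $G_0\subset G$ have the properties stated in Lemma {\rm\ref{lem7-1}}. Take $K=\bQ_3(\sqrt3)$, $j=1$ and $n=2$. Then $E=K(\mu_9)$, $e=3$ and $f=2$. So $K_2(R,\bZ/9)\to K_2(F,\bZ/9)$ is not injective for the local ring $R$ of
\[ u\,(u-w^2-1)=\sqrt3 \]
at the double point of its closed fiber.
\end{rem}

\section{\bf Non-split reduction}\label{sect8}

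We prove Theorem \ref{thm2}, so $p$ and $K$ are now arbitrary. Let $K'/K$ be the unramified extension of degree $p$, with residue field $k'$. Fix a basis $\omega_1=1,\omega_2,\dots,\omega_p$ of $O_{K'}$ over $O_K$, and put
\[ X:=\Spec\Big(O_K[t_1,\dots,t_p]\big/\big(N_{K'/K}(t_1\omega_1+\dots+t_p\omega_p)-\pi\big)\Big). \]
Over $O_{K'}$ the norm form is a product of $p$ linear forms that constitute a coordinate system. So $X$ is a semistable family of dimension $p$. Let $x$ be the origin of its closed fiber. Let $R$ be $\cO_{X,x}$ or its henselization, and put $U:=\Spec(R[p^{-1}])$.

Take $(n,i,r)=(1,p,2p-1)$. Then $i<r$ and $\bZ/p(r-i)\simeq\bZ/p$. The description \eqref{eq-row} holds also for the henselization, by a limit argument. It shows that \eqref{GT} ends with
\begin{equation}\label{eq8}
\bigoplus_{z\in U^{p-2}}K^M_2(\kappa(z))/p\overset{d}\lra\bigoplus_{y\in U^{p-1}}\kappa(y)^\times/p\lra0.
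\end{equation}
We show that $d$ is not surjective. For $y\in\Spec(R)^{p-1}$, let $\ord_y:\kappa(y)^\times\to\bZ$ be the residue map at $x$. Explicitly,
\[ \ord_y(g)=\sum_\nu\,[k_\nu:k]\,\nu(g), \]
where $\nu$ runs through the valuations given by the closed points of the normalization of $\overline{\{y\}}$, and $k_\nu$ is the residue field of $\nu$.

\begin{lem}\label{lem8}
If $y\notin U$, then the image of $\ord_y$ is contained in $p\bZ$.
\end{lem}

\begin{proof}
Suppose that some $[k_\nu:k]$ is prime to $p$. The completion of $\kappa(y)$ at $\nu$ is a field $k_\nu(\!(s)\!)$, and $k'\otimes_kk_\nu(\!(s)\!)$ is again a field. In it the element $\sum t_l\omega_l$ has norm $\pi=0$, so this element is zero. Then all $t_l$ vanish at $y$, which contradicts $y\ne x$.
\end{proof}

Define $\delta:\bigoplus_{y\in U^{p-1}}\kappa(y)^\times/p\to\bZ/p$ as the sum of the maps $\ord_y$. Let $\beta\in K_2^M(\kappa(z))$ with $z\in U^{p-2}$. Since $C(\Spec(R),K^M)_p$ is a complex \cite{Ka}, the sum of $\ord_y(\partial_y\beta)$ over all $y\in\Spec(R)^{p-1}$ is zero. By Lemma \ref{lem8}, the points outside $U$ contribute $0$ modulo $p$. Therefore $\delta\circ d=0$.

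On the other hand, sending $t_1$ to $\pi^{1/p}$ and the other $t_l$ to $0$ defines a surjection $R\to O_K[\pi^{1/p}]$. Its kernel is a point $y\in U^{p-1}$ with $\ord_y(t_1)=1$. So $\delta\ne0$, and \eqref{eq8} is not exact. This proves Theorem \ref{thm2}. \qed

\end{document}
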